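\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\idim}{\operatorname{idim}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Almost split sequences and the Auslander--Gorenstein condition]{Almost split sequences and the Auslander--Gorenstein condition for Auslander--Yoneda algebras}
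\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra of finite global dimension. Bauwens, Hanihara, Marczinzik, Plogmann and Thomm proved that the Yoneda category of $A$ is Auslander--Gorenstein exactly when $A$ is bispherical. In that case they also determined the minimal projective resolutions of its injective modules and its Auslander--Reiten permutation. We give a short proof of all three statements. Necessity comes from the class of an almost split sequence. Sufficiency, the resolutions and the permutation come from writing one complex as a sum of two subcomplexes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite dimensional algebra is \emph{Auslander--Gorenstein} if the minimal injective resolution $I^\bullet$ of its regular module is finite and satisfies $\pdim I^i\leq i$ for all $i$; see \cite{KM} for a survey. Over such an algebra, passing to the last term of the minimal projective resolution matches the indecomposable injective modules with the indecomposable projective ones \cite[Proposition 5.4]{AR}. This is the \emph{Auslander--Reiten permutation}. Its existence has recently been shown to characterize Auslander--Gorenstein algebras \cite{KKMM}.

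Let $A$ be a representation-finite algebra and $G$ a basic additive generator of $\mod A$. The \emph{Auslander--Yoneda algebra} $Y(A)=\bigoplus_{i\geq0}\Ext^i_A(G,G)$ was studied by Hanihara \cite{Ha}. Bauwens, Hanihara, Marczinzik, Plogmann and Thomm \cite{BHMPT} found that its Auslander--Gorenstein property is governed by the \emph{spherical} modules of Auslander and Bridger \cite{AB}. These are the modules $M$ of finite projective dimension with $\Ext_A^i(M,A)=0$ for $0<i<\pdim M$. Following \cite{BHMPT}, $A$ is \emph{bispherical} if all indecomposable modules over $A$ and over $A^\op$ are spherical.

\begin{theorem}[{\cite[Theorem 1.3]{BHMPT}}]\label{intro}
For a representation-finite algebra $A$ of finite global dimension, $Y(A)$ is Auslander--Gorenstein precisely when $A$ is bispherical. The Auslander--Reiten permutation then sends an indecomposable module $M$ of projective dimension $n$ to $\nu M$ if $n=0$, to the degree shift $\tau_nM(n)$ if $\Hom_A(M,A)=0$, and to $\Omega^{-1}\tau M$ otherwise.
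\end{theorem}

The general form \cite[Theorem 4.2]{BHMPT} allows any representation type, replaces $Y(A)$ by the Yoneda category $\Y$, and includes the minimal projective resolutions of the injective $\Y$-modules. The purpose of this article is a simpler proof of that general form, which is Theorem \ref{main} below.

The only earlier proof we know is the one in \cite{BHMPT}. It starts from Hanihara's resolution of an injective $\Y$-module, which is built from all cycles and boundaries of a complex and need not be minimal. It computes the differential of this resolution, uses Hanihara's criterion for projectivity, and finds summands that cannot be cancelled \cite[Lemmas 4.3--4.6]{BHMPT}. Necessity then follows by a case distinction from the indecomposability of last terms over Auslander--Gorenstein categories. We replace all of these steps by two observations.
\begin{itemize}
\item If $\Ext^1_A(DA,\tau M)\neq0$, the almost split class $M\to\tau M[1]$ factors through an injective module. It therefore lies in the socle of $\Y(-,\tau M[1])$, and the Auslander condition forces $D\Y(M,-)$ to be projective. This gives necessity without constructing any resolution over $\Y$ (Proposition \ref{necessary}).
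\item If $P_\bullet$ is the minimal projective resolution of $M$, then $\nu P_\bullet$ is the sum of two subcomplexes meeting in $\Omega^{-1}\tau M$, and every chain map from a shifted module lands in one of them. For spherical $M$, the Mayer--Vietoris sequence gives the required resolution directly (Proposition \ref{resolution}).
\end{itemize}

Both have antecedents. The first is a relative of Happel's criterion for an almost split sequence to give an Auslander--Reiten triangle \cite[Chapter I.4]{Hap}. The second tests against chain maps into a complex of injectives, as does \cite[Lemma 3.2]{Ha}. Three short arguments are shared with \cite{BHMPT}, and we prove them in full: a classical lemma on cosyzygies with its application to $\Omega^{-1}\tau M$, the induction that ends Proposition \ref{necessary}, and the injectivity check in Proposition \ref{resolution}(2). Beyond textbook facts we quote only that $\Y$ is a dualizing variety, which is needed to state the theorem.

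\section{Definitions and basic properties}

Throughout, $A$ is a finite dimensional algebra of finite global dimension over a field $K$, and $A$-modules are finitely generated right modules. We write $D=\Hom_K(-,K)$ and $\nu=D\Hom_A(-,A)$. Syzygies and cosyzygies are formed with projective covers and injective envelopes, and $\tau_n=\tau\Omega^{n-1}$.

\begin{definition}[\cite{AB,BHMPT}]
A module $M$ is \emph{spherical} if $\Ext^i_A(M,A)=0$ for $0<i<\pdim M$, and \emph{cospherical} if $\Ext^i_A(DA,M)=0$ for $0<i<\idim M$. A spherical module $M$ with $\pdim M=n$ and $\Hom_A(M,A)=0$ is \emph{$n$-perfect}. The algebra $A$ is \emph{(co)spherical} if all its indecomposable modules are.
\end{definition}

By duality, $A$ is spherical if and only if $A^\op$ is cospherical. Thus $A$ is bispherical if and only if it is spherical and cospherical.

We use the following standard facts, see \cite[Chapters IV and V]{ARS} and \cite[Chapter I.4]{Hap}.
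\begin{enumerate}
\item[(a)] Let $P_1\to P_0$ be a minimal projective presentation of an indecomposable non-projective module $M$. There is an exact sequence
\begin{equation}\label{tau}
0\to\tau M\to\nu P_1\to\nu P_0\to\nu M\to0
\end{equation}
in which $\nu P_1\to\nu P_0$ is a minimal injective presentation of $\tau M$. Hence this map has image $\Omega^{-1}\tau M$, and $\idim\tau M\leq1$ if and only if $\Hom_A(M,A)=0$.
\item[(b)] Each indecomposable non-injective module $N$ starts an almost split sequence $0\to N\to E\to M\to0$. It does not split, $M$ is indecomposable, and $N\cong\tau M$. Maps from $N$ that are not split monomorphisms extend to $E$, and maps to $M$ that are not split epimorphisms lift to $E$.
\item[(c)] The functor $\Se=-\otimes^{\mathrm L}_ADA$ is an autoequivalence of $\Db(\mod A)$ with inverse $\RHom_A(DA,-)$, and $D\Hom(T,-)\cong\Hom(-,\Se T)$ for every object $T$.
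\end{enumerate}

The \emph{Yoneda category} $\Y=\Y(A)$ is the full subcategory of $\Db(\mod A)$ formed by the finite direct sums of shifts of modules. The duality $D$ gives $\Y(A)^\op\simeq\Y(A^\op)$. A \emph{$\Y$-module} will mean a finitely presented contravariant functor on $\Y$. By \cite[Lemma 3.2]{Ha}, $\Y$ is a dualizing variety, that is, $D$ is a duality between $\Y$-modules and $\Y^\op$-modules. So the $\Y$-modules form an abelian category with projective covers and injective envelopes. Its projectives are the $\Y(-,T)$ and its injectives are the $D\Y(T,-)$, for $T\in\Y$. These modules are indecomposable exactly when $T$ is.

\begin{definition}[\cite{BHMPT}]
The category $\Y$ is \emph{Auslander--Gorenstein} if, over both $\Y$ and $\Y^\op$, the minimal injective resolution $I^\bullet$ of each projective module is finite and satisfies $\pdim I^i\leq i$ for all $i$. The \emph{Auslander--Reiten permutation} $F$ of the indecomposable objects is then defined by letting $\Y(-,FT)$ be the last non-zero term of the minimal projective resolution of $D\Y(T,-)$.
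\end{definition}

We will not assume that $FT$ is indecomposable or that $F$ is bijective. Both follow from the proof, see Remark \ref{bijective}.

The next lemma goes back to \cite[Proposition 2.43]{AB}. Compare also \cite[Section 3]{RZ} and \cite[Corollary 3.6]{BHMPT}.

\begin{lemma}\label{cosyzygy}
If $N$ is indecomposable and non-injective and $\Ext^1_A(DA,N)=0$, then $\Omega^{-1}N$ is indecomposable and non-injective.
\end{lemma}

\begin{proof}
Let $I$ be the injective envelope of $N$. The sequence $0\to N\to I\to\Omega^{-1}N\to0$ does not split, so $\Omega^{-1}N$ is not injective. Since $\Ext^1_A(I,N)=0$, any idempotent endomorphism $e$ of $\Omega^{-1}N$ is induced by some $g\in\End_A(I)$ with $g(N)\subseteq N$. As $\End_A(N)$ is local, one of $g$ and $1-g$ is injective on $N$. That map is injective on the essential extension $I$, hence bijective. So $e$ or $1-e$ is surjective, and $e\in\{0,1\}$.
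\end{proof}

\section{Auslander--Gorenstein property of Yoneda categories}

This section proves the following theorem. We decompose a module as $B=B_{\mathrm i}\oplus B_{\mathrm{ni}}$, where $B_{\mathrm i}$ is injective and $B_{\mathrm{ni}}$ has no non-zero injective summand.

\begin{theorem}[{\cite[Theorem 4.2]{BHMPT}}]\label{main}
For any finite dimensional algebra $A$ of finite global dimension, the following hold.
\begin{enumerate}
\item The category $\Y$ is Auslander--Gorenstein precisely when $A$ is bispherical.
\item Let $A$ be bispherical, and let $M$ be an indecomposable module with projective cover $P_0$ and $\pdim M=n$. If $n=0$, then $D\Y(M,-)\cong\Y(-,\nu M)$. If $n>0$ and $B=\Omega^{-1}\tau M$, then $D\Y(M,-)$ has the minimal projective resolution
\[
0\to\Y(-,B_{\mathrm{ni}})\to\Y(-,\nu P_0/B_{\mathrm i})\oplus\Y(-,\tau_nM[n])\to D\Y(M,-)\to0.
\]
\item In the situation of {\rm(2)}, $F$ commutes with shifts and
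\[
FM=\begin{cases}
\nu M&\text{if $n=0$},\\
\tau_nM[n]&\text{if $M$ is $n$-perfect},\\
\Omega^{-1}\tau M&\text{if $n>0$ and $\Hom_A(M,A)\neq0$}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 4.2]{BHMPT} the last value is also written $\Omega\nu M$. This agrees with \eqref{tau} if it is read as the kernel of $\nu P_0\to\nu M$. It cannot be read as the usual syzygy, see Example \ref{example}.

We begin with necessity.

\begin{proposition}\label{necessary}
If every projective $\Y$-module has a projective injective envelope, then $A$ is cospherical.
\end{proposition}

\begin{proof}
We first show that an indecomposable module $N$ with $\Ext^1_A(DA,N)\neq0$ has $\idim N\leq1$. Choose a non-split sequence $0\to N\to E'\to DA\to0$, and let $\delta\colon M\to N[1]$ be the class of the almost split sequence $0\to N\to E\to M\to0$. The map $N\to E'$ extends to $E$, so the second sequence is a pullback of the first. In other words, $\delta$ factors as $M\to DA\to N[1]$. It follows that
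\begin{equation}\label{socle}
\text{if $T\in\Y$ is indecomposable, $f\in\Y(T,M)$ and $\delta f\neq0$, then $T\cong M$.}
\end{equation}
Indeed, $\Y(T,DA)\neq0$ and $DA$ is injective, so $T$ is a module in degree $0$. As $\delta f\neq0$, the map $f$ does not lift to $E$, so it is a split epimorphism.

Consider $\delta$ as a non-zero element of $\Y(-,N[1])$. It has non-zero image in some indecomposable summand $D\Y(T,-)$ of the injective envelope, under a map $\varphi\colon\Y(-,N[1])\to D\Y(T,-)$. By naturality,
\[
\varphi_M(\delta)(f)=\varphi_T(\delta f)(1_T)\qquad\text{for all }f\in\Y(T,M).
\]
Thus $\delta f\neq0$ for some $f$, and $T\cong M$ by \eqref{socle}. By hypothesis, the indecomposable module $D\Y(M,-)$ is therefore projective, say $D\Y(M,-)\cong\Y(-,U[d])$ with $U\in\mod A$. Evaluating at $A[i]$ gives
\[
D\Ext^i_A(M,A)\cong\Ext_A^{d-i}(A,U)=0\qquad\text{for }i\neq d.
\]
The left side is non-zero for $i=\pdim M$, so $d=\pdim M>0$. Hence $\Hom_A(M,A)=0$, and $\idim N\leq1$ by (a).

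We finish by induction on the injective dimension, as in \cite[Theorem 3.1]{BHMPT}. Modules of injective dimension at most $1$ are cospherical. If $N$ is indecomposable and $\idim N\geq2$, we have just shown that $\Ext^1_A(DA,N)=0$. So $\Omega^{-1}N$ is indecomposable by Lemma \ref{cosyzygy}, and cospherical by induction. Therefore $\Ext^i_A(DA,N)\cong\Ext_A^{i-1}(DA,\Omega^{-1}N)=0$ for $2\leq i<\idim N$ as well.
\end{proof}

Next we construct the resolution.

\begin{proposition}\label{resolution}
Let $M$ be an indecomposable spherical module with $\pdim M=n>0$ and minimal projective resolution $P_\bullet$. Put $B=\Omega^{-1}\tau M$.
\begin{enumerate}
\item There is an exact sequence
\begin{equation}\label{sequence}
0\to\Y(-,B)\to\Y(-,\nu P_0)\oplus\Y(-,\tau_nM[n])\to D\Y(M,-)\to0,
\end{equation}
in which $\Y(-,B)\to\Y(-,\nu P_0)$ is induced by the inclusion $B\subseteq\nu P_0$.
\item If $A$ is cospherical, the middle term of \eqref{sequence} is injective.
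\end{enumerate}
\end{proposition}

\begin{proof}
(1) The object $\Se M$ is the complex $X=(\nu P_n\to\cdots\to\nu P_0)$ in degrees $-n,\dots,0$. It is the sum of its subcomplexes
\[
\nu P_0\qquad\text{and}\qquad X'=(\nu P_n\to\cdots\to\nu P_1\to B),
\]
whose intersection is $B$. This gives an exact sequence of complexes
\begin{equation}\label{MV}
0\to B\to\nu P_0\oplus X'\to X\to0.
\end{equation}
We have $H^0X'=0$ and $H^{-i}X'\cong D\Ext^i_A(M,A)$ for $i>0$. As $M$ is spherical, the only cohomology of $X'$ is $H^{-n}X'=\Ker(\nu P_n\to\nu P_{n-1})=\tau_nM$. So $X'\cong\tau_nM[n]$ in $\Db(\mod A)$.

Let $U$ be a module and $i\in\mathbb Z$. Since $X$ is a bounded complex of injectives, each morphism $U[i]\to X$ in $\Db(\mod A)$ is given by a chain map. This chain map lands in $X'$ if $i\neq0$ and in $\nu P_0$ if $i=0$. Hence the long exact sequence obtained from \eqref{MV} by applying $\Hom_{\Db(\mod A)}(U,-)$ breaks into short exact sequences. By (c), these form \eqref{sequence}.

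(2) By (c), it is enough to show that $\Se^{-1}$ sends $\nu P_0$ and $\tau_nM$ into $\Y$. The first is sent to $P_0$. For the second, left exactness of $\Hom_A(DA,-)$ gives
\[
\Hom_A(DA,\tau_nM)\cong\Ker(P_n\to P_{n-1})=0.
\]
Each indecomposable summand $L$ of $\tau_nM$ is cospherical, so $\Se^{-1}L=\RHom_A(DA,L)$ has cohomology only in degree $\idim L$. It is thus a shifted module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $\Y$ is Auslander--Gorenstein, Proposition \ref{necessary} applies to both $A$ and $A^\op$, so $A$ is bispherical.

Conversely, let $A$ be bispherical. For projective $M$ we have $D\Y(M,-)\cong\Y(-,\nu M)$ by (c). Combine this with Proposition \ref{resolution} and take shifts and direct sums. We find that every injective $\Y$-module $J$ has a projective resolution $0\to Q_1\to Q_0\to J\to0$ with $Q_0$ injective. The same holds over $\Y^\op$, because $A^\op$ is bispherical. Applying $D$, every projective module $Q$ over either category has an injective resolution $0\to Q\to I^0\to I^1\to0$ with $I^0$ projective. We have just seen that injective modules satisfy $\pdim I^1\leq1$. The minimal injective resolution is a direct summand of this one, so $\Y$ is Auslander--Gorenstein.

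(2) and (3) The shift is an autoequivalence of $\Y$, so it commutes with $F$. The case $n=0$ was treated above. Let $n>0$.

If $\Hom_A(M,A)=0$, then $B=\nu P_0$ by \eqref{tau}, and \eqref{sequence} reduces to $\Y(-,\tau_nM[n])\cong D\Y(M,-)$. This is the asserted resolution, since $B_{\mathrm{ni}}=0=\nu P_0/B_{\mathrm i}$. It gives $FM=\tau_nM[n]$.

If $\Hom_A(M,A)\neq0$, then $\idim\tau M\geq2$ by (a). The indecomposable module $\tau M$ is cospherical, so $\Ext^1_A(DA,\tau M)=0$. By Lemma \ref{cosyzygy}, $B$ is indecomposable and non-injective. Thus $B_{\mathrm i}=0$, and \eqref{sequence} is the asserted resolution. It is minimal because $B$ is not isomorphic to a summand of $\nu P_0\oplus\tau_nM[n]$. Hence $FM=B$.
\end{proof}

\begin{remark}\label{bijective}
In each case $FM$ is indecomposable, and the resolution in (2) is also the minimal injective resolution of $\Y(-,FM)$. For the last case, note that the middle term is projective-injective while the right-hand term is indecomposable and non-projective. So taking last terms of minimal injective resolutions is a left inverse of $F$. The same statement for $A^\op$ shows that it is a right inverse.
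\end{remark}

\begin{proof}[Proof of Theorem \ref{intro}]
Evaluation at the shifts of $G$ identifies $\Y$-modules with finite dimensional graded $Y(A)$-modules, and $[1]$ with the degree shift $(1)$. The algebra $Y(A)$ is finite dimensional with homogeneous radical, so minimal graded projective and injective resolutions remain minimal when the grading is forgotten. Now apply Theorem \ref{main}.
\end{proof}

\section{An example}

We close with an algebra that illustrates the last case of Theorem \ref{main}(3) and separates $\Omega^{-1}\tau M$ from the syzygy of $\nu M$.

\begin{example}\label{example}
Let $A$ be the path algebra of $1\to2\to3\to4$ modulo the path of length three. Write $[i,j]$ for the uniserial module with top at $i$ and socle at $j$. The indecomposable projectives are $[1,3]$, $[2,4]$, $[3,4]$ and $[4,4]$, and the first two are injective.

The only indecomposable modules of projective dimension greater than $1$ are $[1,1]$ and $[1,2]$, and both have projective dimension $2$. Their syzygies $[2,3]$ and $[3,3]$ have no non-zero map to $[3,4]\oplus[4,4]$, so both modules are spherical. Since $A\cong A^\op$, the algebra is bispherical.

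For $M=[2,3]$, the sequence \eqref{tau} is
\[
0\to[3,4]\to[2,4]\to[1,2]\to[1,1]\to0.
\]
Hence $FM=\Omega^{-1}\tau M=[2,2]$, whereas the syzygy of $\nu M=[1,1]$ is $[2,3]$.
\end{example}

\end{document}
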